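\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{Persistence and Approximation by Iterated Cones}
\author{Claude}
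\date{Autonomous unpublished manuscript}

\begin{abstract}
A space of Lagrangian submanifolds is approximable, in the sense of Ambrosioni, Biran and Cornea, if for every prescribed error finitely many objects of a filtered Fukaya category generate all of its elements up to that error. For the equators of the sphere and for curves on the torus, this was only known after allowing approximate direct summands. We prove that summands are never needed on a connected space: retract approximability implies approximability, in the same category, with one more generator and essentially four times the error. It follows that the space of equators is approximable, with $N$ great circles achieving any accuracy larger than $1/N$, and that so is every Hamiltonian isotopy class of non-contractible curves on the torus. For arbitrary spaces we show that the only obstruction lies in a Grothendieck group, which gives a metric version of Thomason's theorem on dense subcategories.
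\end{abstract}

\maketitle

\section{Introduction}

The triangulated persistence categories of Biran, Cornea and Zhang \cite{BCZ1} combine the cones of homological algebra with the interleaving distance of persistence theory. Filtered Fukaya categories are the main examples, and there the interleaving distance reflects the spectral metric on Lagrangian submanifolds. Spaces of Lagrangians are usually not precompact for this metric. As a substitute, Ambrosioni, Biran and Cornea \cite{ABC} call such a space \emph{approximable} if, for every $\eps>0$, there is a finite family of objects whose iterated cones come $\eps$-close to each of its elements.

They prove this property for the closed exact Lagrangians of a cotangent disk bundle; see also \cite{GVZ}. For the two closed manifolds that they study, the sphere and the torus, they obtain a weaker property, called \emph{retract approximability}: each Lagrangian is close to being a direct summand of an iterated cone. The summands come from the method, which is a filtered version of Abouzaid's split-generation criterion \cite{Abo}. This leaves open whether the space of equators of the sphere is approximable in its Fukaya category and, more generally, when retract approximability implies approximability.

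Without the metric, the corresponding question is answered by a theorem of Thomason \cite{Tho}. A summand of an iterated cone is itself an iterated cone precisely when its class in the Grothendieck group is a combination of the classes of the generators. Two difficulties arise in the filtered setting. The Grothendieck group is much larger, because it remembers the filtration. Moreover, each cone adds to the error, whereas the number of cones needed grows with the complexity of the Lagrangian.

We overcome both with an idea from Berkouk's work on the sheaf-function correspondence \cite{Ber}. He cuts a constructible sheaf into many thin layers and takes their direct sum. The class in the Grothendieck group is unchanged, while the size of the sum for the convolution distance is only that of the largest layer. He concludes that continuous additive invariants are trivial. Here we cut a Hamiltonian isotopy into thin layers, and the invariant that disappears is Thomason's obstruction.

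Our main result (Theorem \ref{th:main}) asserts that a connected retract approximable space is approximable. The category and the embedding are unchanged, one generator is added, and the error is multiplied by four, up to the additive error of the embedding. Combined with \cite{ABC}, it shows that the space of equators is approximable, and that so is every Hamiltonian isotopy class of non-contractible curves on the torus (Theorem \ref{th:lag}). It also shows that summands do not affect the exponential growth of complexity under a Hamiltonian diffeomorphism (Proposition \ref{p:entropy}). The implication fails for general spaces, and we identify the obstruction in Theorem \ref{th:general}.

Results close to those of \cite{Ber} were found independently, in one parameter, by Biran, Cornea and Zhang \cite{BCZ2}, and a related degeneracy of signed bottleneck distances appears in \cite{OS}. The estimates on cones in Section \ref{s:cones} are of a kind familiar from \cite{BCZ1}, and the monoid used in Section \ref{s:general} is Thomason's. The main result is analogous to the vanishing of Wall's finiteness obstruction under arbitrarily fine control, as in West's theorem \cite{West}. All the Floer theory that we use is imported from \cite{ABC}, through Theorem \ref{th:ABC}.

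\section{Persistence Categories and Approximability}

This section fixes our conventions and recalls the two notions of approximability.

\subsection{Weighted morphisms}

Throughout, $\CC$ is an essentially small triangulated category with translation $[1]$. It is equipped with an action of $\R$ by exact autoequivalences $\Sigma^r$, called \emph{shifts}, and with natural transformations $\tau_r:\Sigma^r\to\mathrm{id}$ for $r\geq0$. We assume that $\tau_0=\mathrm{id}$, that $\tau_{r+s}=\tau_r\circ\Sigma^r\tau_s$, and that $\tau_r$ commutes with the shifts and with $[1]$. The zero level of a triangulated persistence category \cite{BCZ1} carries this structure, and we need nothing more.

For $a\in\R$, we set $\Hom^a(X,Y):=\Hom_\CC(\Sigma^aX,Y)$ and call its elements morphisms of \emph{weight} $a$. The composite of $f\in\Hom^a(X,Y)$ and $g\in\Hom^b(Y,Z)$ is $gf:=g\circ\Sigma^bf$, of weight $a+b$. We write $t^r\in\Hom^r(X,X)$ for $\tau_r$. The axioms say that $t^rt^s=t^{r+s}$ and that $t^r$ commutes with all weighted morphisms. The identity of $\Sigma^rX$ defines an invertible morphism $X\to\Sigma^rX$ of weight $r$, so the weight of a morphism can be changed at will by shifting its target.

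The \emph{cone} of $f\in\Hom^a(X,Y)$ is the third object $C$ of an exact triangle on $\Sigma^aX\to Y$. It comes with $\pi\in\Hom^0(Y,C)$ and $\partial\in\Hom^{-a}(C,X[1])$, which satisfy $\pi f=0$ and $f[1]\partial=0$.

\begin{lemma}\label{l:exact}
With this notation, the following hold for morphisms of arbitrary weight.
\begin{enumerate}
\item If $gf=0$, then $g=g'\pi$ for some $g'$.
\item If $\pi h=0$, then $h=fh'$ for some $h'$.
\item If $gf=t^r$ for some $g$, then there is $\sigma\in\Hom^r(C,Y)$ with $\pi\sigma=t^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are part of the long exact sequences of the triangle. For the third, we have $\partial t^r=t^r\partial=g[1]f[1]\partial=0$, and we use the long exact sequence once more.
\end{proof}

\subsection{Interleaving distance}

\begin{definition}
Let $\eps\geq0$. An object $X$ is an \emph{$\eps$-retract} of $Y$ if there are $f\in\Hom^\eps(X,Y)$ and $g\in\Hom^\eps(Y,X)$ with $gf=t^{2\eps}$. If they can be chosen so that also $fg=t^{2\eps}$, then $X$ and $Y$ are \emph{$\eps$-interleaved}, and we write $X\approx_\eps Y$. We set
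\[d(X,Y):=\inf\{\eps\mid X\approx_\eps Y\},\qquad \bar d(X,Y):=\inf_{r\in\R}d(X,\Sigma^rY).\]
\end{definition}

Both relations persist when $\eps$ increases, and when the same shift or translation is applied to both objects. If $X\approx_\eps Y\approx_{\eps'}Z$, then $X\approx_{\eps+\eps'}Z$. One has $X\approx_{|r|}\Sigma^rX$.

\begin{remark}\label{r:shift}
Suppose that $f\in\Hom^a(X,Y)$ and $g\in\Hom^b(Y,X)$ satisfy $gf=t^{a+b}$ and $fg=t^{a+b}$. Shifting $Y$ makes the two weights equal, so $X$ is $\frac{a+b}{2}$-interleaved with a shift of $Y$.
\end{remark}

Errors add up under composition, but not under direct sums.

\begin{proposition}\label{p:sum}
Let $(X_k)$ and $(Y_k)$ be finite families of objects. If $X_k\approx_\eps Y_k$ for all $k$, then $\bigoplus X_k\approx_\eps\bigoplus Y_k$. If each $X_k$ is an $\eps$-retract of $Y_k$, then $\bigoplus X_k$ is an $\eps$-retract of $\bigoplus Y_k$.
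\end{proposition}

\begin{proof}
Use diagonal matrices.
\end{proof}

\subsection{Approximability}

By a \emph{subcategory} of $\CC$ we always mean a strictly full triangulated subcategory that is stable under shifts. It need not be stable under direct summands. For a family of objects $\F$, we denote by $\langle\F\rangle$ the smallest subcategory containing $\F$. Its objects are the iterated cones of shifts and translates of the members of $\F$.

\begin{definition}
A family $\F$ \emph{approximates} a set of objects \emph{with accuracy $\eps$} if each object of the set is $\eps$-interleaved with an object of $\langle\F\rangle$. It \emph{retract approximates} the set with accuracy $\eps$ if each object of the set is an $\eps$-retract of an object of $\langle\F\rangle$. The set is \emph{(retract) approximable in $\CC$} if for every $\eps>0$ some finite family (retract) approximates it with accuracy $\eps$.
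\end{definition}

A filtered Fukaya category depends on perturbation data, so the definition of \cite{ABC} allows the category to vary with the accuracy.

\begin{definition}[after \cite{ABC}]
Let $(\X,d_\X)$ be an extended pseudo-metric space. A \emph{model} of $\X$ with constant $\lambda\geq1$ and error $\theta\geq0$ is a category $\CC$ as above, with a map $\Phi:\X\to\ob(\CC)$ such that
\[\lambda^{-1}d_\X(x,y)-\theta\leq\bar d(\Phi(x),\Phi(y))\leq\lambda\, d_\X(x,y)+\theta .\]
The space $\X$ is \emph{(retract) approximable} if for every $\eps>0$ there are models with a common constant and arbitrarily small error, in each of which a finite family (retract) approximates $\Phi(\X)$ with accuracy $\eps$.
\end{definition}

The models of interest are the geometric ones. Our results never change the model, and they only use the upper bound on $\bar d$.

\section{Main result}

An approximable space is clearly retract approximable. Our aim is to prove the converse for connected spaces, which is done in Theorem \ref{th:main}.

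The strategy is as follows. Two objects joined by a chain of small steps become close once the sum $W$ of the intermediate objects is added to both. By Proposition \ref{p:sum}, $W$ is an approximate retract of a single iterated cone $P$, with an error independent of the length of the chain. We replace $W$ by $P$, and then remove $P$ by taking one cone.

Section \ref{s:cones} contains the estimates on summands and cones. We treat connected spaces in Section \ref{s:connected}, and arbitrary ones in Section \ref{s:general}.

\subsection{Interleaving distance of summands and cones}\label{s:cones}

When $W$ is an $\eps$-retract of $P$, we denote by $i\in\Hom^\eps(W,P)$ and $p\in\Hom^\eps(P,W)$ morphisms with $pi=t^{2\eps}$. The endomorphism $c:=t^{2\eps}-ip$ of $P$ then satisfies
\begin{equation}\label{e:c}
ci=0,\qquad pc=0,\qquad c^2=t^{2\eps}c .
\end{equation}

\begin{lemma}\label{l:replace}
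Let $W$ be an $\eps$-retract of $P$. If $X\oplus W\approx_\theta X'\oplus W$, then $X\oplus P\approx_{2\eps+\theta}X'\oplus P$.
\end{lemma}

\begin{proof}
Let $f:X\oplus W\to X'\oplus W$ and $g:X'\oplus W\to X\oplus W$ form a $\theta$-interleaving. Consider the morphisms of weight $\eps$
\[I=\mathrm{diag}(t^\eps,i):X\oplus W\to X\oplus P,\qquad \Pi=\mathrm{diag}(t^\eps,p):X\oplus P\to X\oplus W,\]
and define $I'$ and $\Pi'$ in the same way for $X'$. We write $E$ for the matrix $\mathrm{diag}(0,c)$, whose source and target may each be $X\oplus P$ or $X'\oplus P$. By \eqref{e:c},
\[\Pi I=t^{2\eps},\quad I\Pi+E=t^{2\eps},\quad EI=0,\quad \Pi E=0,\quad E^2=t^{2\eps}E,\]
and the same identities hold for $I'$ and $\Pi'$. Set
\[U:=I'f\,\Pi+t^\theta E,\qquad V:=I\,g\,\Pi'+t^\theta E .\]
Both have weight $2\eps+\theta$. The mixed terms of $VU$ vanish, so
\[VU=I\,g\,\Pi'I'f\,\Pi+t^{2\theta}E^2=t^{2\eps+2\theta}(I\Pi+E)=t^{4\eps+2\theta}.\]
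By symmetry, $UV=t^{4\eps+2\theta}$.
\end{proof}

\begin{lemma}\label{l:quotient}
If $X\oplus P\approx_\delta Q$, then $X$ is $2\delta$-interleaved with a shift of the cone of a morphism $P\to Q$ of weight $\delta$.
\end{lemma}

\begin{proof}
Write the interleaving as $(u_X,u_P):X\oplus P\to Q$ and $(v_X,v_P):Q\to X\oplus P$. In particular,
\[v_Xu_X=t^{2\delta},\quad v_Xu_P=0,\quad v_Pu_P=t^{2\delta},\quad u_Xv_X+u_Pv_P=t^{2\delta}.\]
Let $\pi:Q\to C$ be the map to the cone of $u_P$. By Lemma \ref{l:exact}, there are $w\in\Hom^\delta(C,X)$ and $\sigma\in\Hom^{2\delta}(C,Q)$ with $v_X=w\pi$ and $\pi\sigma=t^{2\delta}$. Set $z:=\pi u_X\in\Hom^\delta(X,C)$. Then $wz=v_Xu_X=t^{2\delta}$, and
\[t^{2\delta}zw=zw\pi\sigma=\pi u_Xv_X\sigma=\pi(t^{2\delta}-u_Pv_P)\sigma=t^{4\delta}.\]
Both composites of $z$ and $t^{2\delta}w$ are therefore equal to $t^{4\delta}$, and Remark \ref{r:shift} applies.
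\end{proof}

The next two lemmas are only needed in Section \ref{s:general}.

\begin{lemma}\label{l:split}
If $W$ is an $\eps$-retract of $P$, there is an object $W^c$ such that $P\approx_{2\eps}W\oplus W^c$.
\end{lemma}

\begin{proof}
Let $\pi:P\to Z$ be the map to the cone of $i$. Lemma \ref{l:exact}(3) gives $\sigma$ with $\pi\sigma=t^{2\eps}$. Set $s:=c\sigma\in\Hom^{4\eps}(Z,P)$. Then $ps=0$ by \eqref{e:c}, and $\pi s=t^{4\eps}$ because $\pi i=0$. Since $\pi(\sigma\pi-t^{2\eps})=0$, Lemma \ref{l:exact}(2) gives $h$ with $\sigma\pi=t^{2\eps}+ih$. Hence $s\pi=t^{2\eps}c$.

Let $W^c$ be the shift of $Z$ for which $\pi$ and $s$ both have weight $2\eps$. The identities above show that both composites of
\[(t^\eps p,\pi):P\to W\oplus W^c\qquad\text{and}\qquad(t^\eps i,s):W\oplus W^c\to P\]
are equal to $t^{4\eps}$.
\end{proof}

\begin{lemma}\label{l:cone}
Let $\Ac$ be a subcategory and $h:X\to Y$ a morphism of weight $0$. If $X$ and $Y$ are $\delta$-interleaved with objects of $\Ac$, then $\Cone(h)$ is $8\delta$-interleaved with an object of $\Ac$.
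\end{lemma}

\begin{proof}
We begin with two observations. First, if $(a,a')$ is a $\delta$-interleaving, then $t^{4\delta}=0$ on $\Cone(a)$. Indeed, $t^{2\delta}\pi=\pi aa'=0$, and $t^{2\delta}=\pi\sigma$ on the cone by Lemma \ref{l:exact}(3).

Second, let $u:U\to V$ have weight $0$, and suppose that $t^r=0$ on its cone $C$. Then $U$ is $r$-interleaved with a shift of $V$. Indeed, $t^r$ annihilates the maps $V\to C$ and $C[-1]\to U$, so Lemma \ref{l:exact} gives $s$ and $s'$ with $us=t^r$ and $s'u=t^r$. The morphism $v:=s'us=t^rs=t^rs'$ satisfies $uv=t^{2r}$ and $vu=t^{2r}$, and Remark \ref{r:shift} applies.

Now let $a:P\to X$ and $b:Y\to Q$ be halves of $\delta$-interleavings with $P,Q\in\Ac$. After shifting $P$ and $Q$, we regard them as morphisms of weight $0$. The octahedral axiom gives exact triangles
\begin{gather*}
\Cone(a)\longrightarrow\Cone(ha)\longrightarrow\Cone(h)\xrightarrow{+1},\\
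\Cone(ha)\longrightarrow\Cone(bha)\longrightarrow\Cone(b)\xrightarrow{+1}.
\end{gather*}
By the two observations, $\Cone(h)$ is $4\delta$-interleaved with a shift of $\Cone(ha)$, and $\Cone(ha)$ is $4\delta$-interleaved with a shift of $\Cone(bha)\in\Ac$.
\end{proof}

\subsection{Connected case}\label{s:connected}

\begin{definition}
A \emph{$\theta$-chain} is a sequence of objects $X_0,\dots,X_m$, with $m\geq1$, such that $X_{k-1}$ is $\theta$-interleaved with a shift of $X_k$ for $1\leq k\leq m$.
\end{definition}

These chains play the role of the $\eps$-flags of \cite{Ber}. The point of the next statement is that its bound does not depend on $m$.

\begin{proposition}\label{p:chain}
Let $X_0,\dots,X_m$ be a $\theta$-chain, and suppose that $X_k$ is an $\eps$-retract of $P_k$ for $0<k<m$. Then $X_m$ is $(4\eps+2\theta)$-interleaved with a shift of the cone of a weighted morphism
\[P\longrightarrow\Sigma^{r_0}X_0\oplus P,\qquad P=\bigoplus_{0<k<m}\Sigma^{r_k}P_k,\]
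for suitable real numbers $r_k$.
\end{proposition}

\begin{proof}
Shifting successively $X_{m-1},\dots,X_0$, together with the corresponding $P_k$, we may assume that $X_{k-1}\approx_\theta X_k$ for all $k$. Set $W:=\bigoplus_{0<k<m}X_k$ and $P:=\bigoplus_{0<k<m}P_k$. By Proposition \ref{p:sum}, $W$ is an $\eps$-retract of $P$, and
\[X_m\oplus W\simeq\bigoplus_{k=1}^mX_k\ \approx_\theta\ \bigoplus_{k=1}^{m}X_{k-1}\simeq X_0\oplus W .\]
Lemma \ref{l:replace} gives $X_m\oplus P\approx_{2\eps+\theta}X_0\oplus P$. We conclude by Lemma \ref{l:quotient}.
\end{proof}

\begin{theorem}\label{th:main}
Let $\X$ be an extended pseudo-metric space with finitely many connected components, and choose a point $x_j$ in each of them. Let $(\CC,\Phi)$ be a model of $\X$ with error $\theta$. If $\F$ retract approximates $\Phi(\X)$ with accuracy $\eps$, then $\F\cup\{\Phi(x_j)\}_j$ approximates $\Phi(\X)$ with every accuracy
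\[\eps'>4\eps+2\theta .\]
In particular, if $\X$ is retract approximable, then it is approximable, by means of the same models.
\end{theorem}

\begin{proof}
Let $\lambda$ be the constant of the model. Choose $\theta'>\theta$ with $4\eps+2\theta'\leq\eps'$, and $\rho>0$ with $\lambda\rho+\theta<\theta'$. The set of points that can be reached from $x_j$ by finitely many steps of length less than $\rho$ is open and closed, so it contains the component of $x_j$.

Let $x$ be a point of that component, and apply $\Phi$ to such a sequence from $x_j$ to $x$. Consecutive terms are at distance $\bar d<\theta'$, so we obtain a $\theta'$-chain from $\Phi(x_j)$ to $\Phi(x)$. Each of its terms is an $\eps$-retract of an object of $\langle\F\rangle$. By Proposition \ref{p:chain}, $\Phi(x)$ is $(4\eps+2\theta')$-interleaved with an object of $\langle\F\cup\{\Phi(x_j)\}\rangle$.

For the last assertion, given $\eps'>0$, take $\eps=\eps'/5$ and models with error $\theta<\eps'/10$.
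\end{proof}

\subsection{General case}\label{s:general}

We now drop connectedness. Let $\Ac$ be a subcategory and $\eps>0$. We denote by $\mathcal R_\eps(\Ac)$ the class of $\eps$-retracts of objects of $\Ac$.

\begin{definition}
The abelian group $K_\eps(\Ac)$ is generated by the isomorphism classes $[X]$ of objects of $\mathcal R_\eps(\Ac)$, subject to the following relations, in which all objects belong to $\mathcal R_\eps(\Ac)$:
\begin{enumerate}
\item $[Y]=[X]+[Z]$ for every exact triangle $X\to Y\to Z\xrightarrow{+1}$;
\item $[X]=[Y]$ whenever $X\approx_\eps Y$;
\item $[P]=0$ for every $P\in\Ac$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:general}
If $X$ is $\eps$-interleaved with an object of $\Ac$, then $X\in\mathcal R_\eps(\Ac)$ and $[X]=0$ in $K_\eps(\Ac)$. Conversely, if $X\in\mathcal R_\eps(\Ac)$ and $[X]=0$ in $K_\eps(\Ac)$, then $X$ is $64\eps$-interleaved with an object of $\Ac$.
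\end{theorem}

\begin{proof}
The first assertion follows from relations (2) and (3).

For the converse, let $\mathcal N$ be the class of objects that are $16\eps$-interleaved with an object of $\Ac$. It is stable under translation and, by Proposition \ref{p:sum}, under finite direct sums. Declare two objects $U$ and $V$ of $\CC$ equivalent if $U\oplus N\simeq V\oplus N'$ for some $N,N'\in\mathcal N$. This is an equivalence relation, and the classes $\overline U$ form a commutative monoid under direct sum.

For $W\in\mathcal R_\eps(\Ac)$, Lemma \ref{l:split} provides $W^c$ such that $W\oplus W^c$ is $2\eps$-interleaved with an object of $\Ac$. So $\overline W$ is invertible, with inverse $\overline{W^c}$. Let us check that $W\mapsto\overline W$ respects the three relations.

Relation (3) is clear. In the situation of (2), the object $X\oplus Y^c$ is $3\eps$-interleaved with an object of $\Ac$, so $\overline X=\overline Y$.

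Consider a triangle as in (1), with first map $h$. The endomorphism $\mathrm{diag}(0,1)$ of $X\oplus X^c$ has cone $X\oplus X[1]$, which belongs to $\mathcal N$ by Lemma \ref{l:cone}. Since $X[1]\oplus X^c[1]$ also belongs to $\mathcal N$, we get $\overline{X^c[1]}=\overline X$. Next, the morphism
\[\mathrm{diag}(h,0):X\oplus X^c\longrightarrow Y\oplus Y^c\]
has cone $Z\oplus X^c[1]\oplus Y^c$, which belongs to $\mathcal N$ by Lemma \ref{l:cone} again. Hence $\overline Z+\overline X-\overline Y=0$.

We have thus defined a morphism from $K_\eps(\Ac)$ to the group of invertible elements of the monoid. If $[X]=0$, then $X\oplus N\simeq N'$ with $N,N'\in\mathcal N$. Choose $P,Q\in\Ac$ with $N\approx_{16\eps}P$ and $N'\approx_{16\eps}Q$. Then $X\oplus P\approx_{32\eps}Q$, and Lemma \ref{l:quotient} finishes the proof.
\end{proof}

Let $K(\CC)$ be the Grothendieck group of $\CC$, and let $N_\eps$ be the subgroup generated by the differences $[X]-[Y]$ with $X\approx_\eps Y$. Cutting a shift into steps of size at most $\eps$ shows that
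\begin{equation}\label{e:shift}
[\Sigma^rX]-[X]\in N_\eps\qquad\text{for all }r\in\R\text{ and }\eps>0 .
\end{equation}
If every object of $\CC$ belongs to $\mathcal R_\eps(\Ac)$, then $K_\eps(\Ac)$ is the quotient of $K(\CC)$ by $N_\eps$ and by the classes of objects of $\Ac$.

\begin{corollary}\label{c:iff}
If a set of objects is approximable in $\CC$, then for every $\eps>0$ its image in $K(\CC)/N_\eps$ lies in a finitely generated subgroup. The converse holds when $\ob(\CC)$ is retract approximable in $\CC$.
\end{corollary}

\begin{proof}
If $\F$ approximates the set with accuracy $\eps$, then by \eqref{e:shift} the image lies in the subgroup generated by the classes of $\F$.

Conversely, let $\F$ be a finite family that retract approximates $\ob(\CC)$ with accuracy $\eps$. Add to it finitely many objects whose classes generate a subgroup of $K(\CC)/N_\eps$ containing the image of the set. Every object of the set then has class zero in $K_\eps(\langle\F\rangle)$. By Theorem \ref{th:general}, $\F$ approximates the set with accuracy $64\eps$.
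\end{proof}

We give $K(\CC)$ the group topology in which the $N_\eps$ form a basis of neighbourhoods of zero. A subcategory $\Ac$ is called \emph{closed} if it contains every $X$ with $\inf_{P\in\Ac}d(X,P)=0$. It is called \emph{dense} if every object of $\CC$ belongs to $\mathcal R_\eps(\Ac)$ for every $\eps>0$.

\begin{corollary}[Metric Thomason theorem]\label{c:thomason}
The map $H\mapsto\Ac_H:=\{X\mid[X]\in H\}$ is a bijection from the closed subgroups of $K(\CC)$ to the closed dense subcategories of $\CC$.
\end{corollary}

\begin{proof}
Let $H=\bigcap_\eps(H+N_\eps)$ be a closed subgroup. Then $\Ac_H$ is triangulated and closed, and it is stable under shifts by \eqref{e:shift}. It is dense because it contains $X\oplus X[1]$ for every $X$. Every element of $K(\CC)$ is the class of an object, so $\Ac_H$ determines $H$.

Let $\Ac$ be closed and dense, and let $H$ be the closure of the subgroup formed by the classes of its objects. Clearly $\Ac\subset\Ac_H$. If $X\in\Ac_H$, then $[X]=0$ in $K_\eps(\Ac)$ for every $\eps>0$. By Theorem \ref{th:general} and closedness, $X\in\Ac$.
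\end{proof}

\section{Consequences for Symplectic Topology}

We now apply Theorem \ref{th:main} to spaces of Lagrangians. After stating the input from \cite{ABC}, we remove the summands from it and compare the resulting notions of complexity. We end with examples showing that some hypothesis on the space is necessary.

\subsection{Persistence and Fukaya categories}

Give $S^2$ its round area form of total area $1$. An \emph{equator} is an embedded circle that divides it into two discs of equal area. We denote by $\Lc(S^2)$ the space of equators, and by $\mathcal E(N)$ a family of $N$ equally spaced great circles through the poles. We denote by $\Lc(T^2)$ the space of weakly exact Lagrangians of the torus, that is, of non-contractible embedded circles. Both spaces carry the spectral metric.

The models considered in \cite{ABC} are the Yoneda embeddings of these spaces into the persistence derived categories of their filtered Fukaya categories. We call them \emph{Fukaya models}. They depend on perturbation data, whose size $\nu$ can be made arbitrarily small, together with the error $\theta$.

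\begin{theorem}[\cite{ABC}]\label{th:ABC}
The spaces $\Lc(S^2)$ and $\Lc(T^2)$ are retract approximable by means of Fukaya models. In such a model of $\Lc(S^2)$, the family $\mathcal E(N)$ retract approximates the equators with every accuracy larger than $\frac1{4N}+2\nu$.
\end{theorem}

The explicit accuracy is obtained in \cite[Section 4.3]{ABC}.

We also use two standard facts. The spectral metric is bounded above by the Lagrangian Hofer metric $d_H$, which is invariant under Hamiltonian diffeomorphisms. Any two equators are Hamiltonian isotopic.

\subsection{Approximability without summands}

\begin{theorem}\label{th:lag}
\begin{enumerate}
\item The space $\Lc(S^2)$ is approximable by means of Fukaya models. More precisely, every equator is $\eps$-interleaved with an iterated cone of shifts of the great circles of $\mathcal E(N)$, as soon as
\[\eps>\frac1N+8\nu+2\theta .\]
\item Every finite union of Hamiltonian isotopy classes in $\Lc(T^2)$ is approximable by means of Fukaya models. It suffices to add one curve of each class to the families given by Theorem \ref{th:ABC}.
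\end{enumerate}
\end{theorem}

\begin{proof}
A Hamiltonian isotopy of a Lagrangian is a continuous path for $d_H$, hence for the spectral metric. Each Hamiltonian isotopy class is therefore connected, and Theorem \ref{th:main} applies to Theorem \ref{th:ABC}. On the sphere there is a single class. We take its base point in $\mathcal E(N)$, so that no generator has to be added.
\end{proof}

\begin{remark}
Nothing in this proof is specific to surfaces. On any symplectic manifold, a retract approximability theorem for the spectral or the Hofer metric yields the approximability of each Hamiltonian isotopy class to which it applies.
\end{remark}

\subsection{Complexity and entropy}

Proposition \ref{p:chain} also controls the number of generators used. Fix a Hamiltonian isotopy class $\Lc$, a model of it with error $\theta$, and a finite family $\F$ that contains a member $L_0$ of $\Lc$. We omit $\Phi$ from the notation.

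The \emph{length} of $P\in\langle\F\rangle$ is the least number of shifted translates of members of $\F$ from which $P$ can be built by cones. Let $c(L,\eps)$ be the least length of an object that is $\eps$-interleaved with $L$. Let $c^r(L,\eps)$ be the least length of an object of which $L$ is an $\eps$-retract. In the spirit of \cite{DHKK,ABC}, for a Hamiltonian diffeomorphism $\varphi$ we set
\[h(\varphi,\eps):=\sup_{L\in\Lc}\ \limsup_{k\to\infty}\frac1k\log\big(1+c(\varphi^kL,\eps)\big),\]
and we define $h^r(\varphi,\eps)$ in the same way from $c^r$.

\begin{proposition}\label{p:entropy}
If $\F$ retract approximates $\Lc$ with accuracy $\eps$, then for every $\eps'>4\eps+2\theta$,
\[h^r(\varphi,\eps')\leq h(\varphi,\eps')\leq h^r(\varphi,\eps).\]
\end{proposition}

\begin{proof}
The first inequality is clear. For the second, choose $\theta'$ and $\rho$ as in the proof of Theorem \ref{th:main}, and let $L\in\Lc$. Fix a finite sequence from $L_0$ to $L$, and a finite sequence $L=M_0,\dots,M_m=\varphi L$, both with steps of Hofer distance less than $\rho$.

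By invariance of $d_H$, each sequence $\varphi^jM_0,\dots,\varphi^jM_m$ has the same property. Concatenating these sequences for $0\leq j<k$ after the first one gives a $\theta'$-chain from $L_0$ to $\varphi^kL$. By Proposition \ref{p:chain},
\[c(\varphi^kL,\eps')\leq c_0+2\sum_{i=0}^{m-1}\sum_{j=0}^{k-1}c^r(\varphi^jM_i,\eps),\]
where $c_0$ does not depend on $k$. Since $m$ is fixed, the exponential growth rate of the right-hand side is at most $h^r(\varphi,\eps)$.
\end{proof}

\subsection{Examples}

Suppose that $\CC$ has an exact functor to a triangulated category $\mathscr D$ that makes every $\tau_r$ invertible. This functor sends interleaved objects to isomorphic ones, so the induced map $K(\CC)\to K(\mathscr D)$ vanishes on every $N_\eps$. By Corollary \ref{c:iff}, the image in $K(\mathscr D)$ of an approximable set lies in a finitely generated subgroup.

\subsubsection{Filtered projective modules}

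Let $R$ be a Dedekind domain whose class group is not finitely generated, for instance the ring of an affine complex elliptic curve. Let $\CC$ be the bounded homotopy category of finitely generated projective $\R$-graded modules over $R[t^r:r\geq0]$. Each invertible ideal $I$ of $R$ defines an object of $\CC$, which is a direct summand of the object defined by $R^2$.

The set of these objects is retract approximable in $\CC$, with accuracy zero. It is not approximable in $\CC$, as we see by setting $t=1$ and using $K_0(R)\simeq\Z\oplus\mathrm{Pic}(R)$. So Theorem \ref{th:main} fails without a hypothesis on the components.

In contrast, the single object $R$ approximates all the bars $\Cone(t^1:I\to I)$ with every positive accuracy. Indeed, the objects $\Cone(t^s:I\to I)$, for $0\leq s\leq1$, are summands of objects of $\langle R\rangle$. They form a continuous path starting at $0$, so Proposition \ref{p:chain} applies.

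\subsubsection{Graded curves on the torus}

Haug \cite{Haug} computed the Grothendieck group of the $\Z$-graded derived Fukaya category $\mathscr D$ of $T^2$. It contains a copy of $\R/\Z$ that records the flux between parallel circles, so these circles represent uncountably many classes.

Consider any model with an exact functor to $\mathscr D$ that inverts the $\tau_r$ and sends each curve to itself, endowed with a brane structure. In such a model no finite family approximates all the parallel circles, at any finite accuracy. In the graded theory, one therefore cannot replace the finite union in Theorem \ref{th:lag}(2) by the whole of $\Lc(T^2)$.

\section{Discussion and further work}

Theorems \ref{th:main} and \ref{th:general} show that the gap between split-generation and generation, at a scale $\eps$, is measured by a Grothendieck group, and that this group cannot distinguish objects joined by a continuous path of approximate retracts. In \cite{Ber} the same phenomenon rules out stable additive invariants. Here it turns retract approximability theorems for Lagrangians into approximability theorems.

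Our method produces no generators of its own, since it always starts from a retract approximation. We also do not know whether the factor $4$ in Theorem \ref{th:main} is optimal.

Finally, we have not decided whether the whole of $\Lc(T^2)$, with its infinitely many Hamiltonian isotopy classes, is approximable in an ungraded Fukaya category. There $X[1]\simeq X$, so the groups $K_\eps$ are killed by $2$, whereas the flux group $\R/\Z$ is divisible. We therefore expect a positive answer. Theorem \ref{th:general} suggests a route to it, by showing that the exact triangles of Lagrangian surgery hold with arbitrarily small error in the Fukaya models. We have not carried this out.

\end{document}
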